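\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\bH}{\mathbf{H}}
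\newcommand{\bS}{\mathbf{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Positive $\mu$-invariants of signed Selmer groups]{Positive $\mu$-invariants of signed Selmer groups over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plus and minus $\mu$-invariants of an elliptic curve over $\QQ$ at a supersingular prime are conjectured to vanish. We show that the corresponding statement is false over every imaginary quadratic field in which $3$ splits. Over each such field we construct infinitely many elliptic curves, supersingular above $3$, whose four signed Selmer groups over the cyclotomic $\ZZ_3$-extension are cotorsion, and for which the two groups with equal signs have positive $\mu$-invariant. Over $\QQ(\sqrt{-2})$ we find that the $\mu$-invariant is $1$ for equal signs and $0$ for mixed signs.
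\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$, with good reduction above an odd prime $p$. When the reduction is ordinary, the Selmer group of $E$ over the cyclotomic $\ZZ_p$-extension $F_\infty$ may have positive $\mu$-invariant. The classical examples are explained by $p$-isogenies. For $F=\QQ$, Greenberg \cite[Conjecture~1.11]{Gre99} conjectured that $\mu=0$ for some curve in every isogeny class, and in particular that $\mu=0$ if $E[p]$ is irreducible. Drinen \cite{Dri03} showed that the statement about isogeny classes does not extend to general number fields.

Suppose instead that $p$ splits completely in $F$ and that $a_v(E)=0$ for all $v\mid p$. The role of the Selmer group is then played by the signed Selmer groups introduced by Kobayashi \cite{Kob03}; see \cite{IP06,Kim14,LL22} for base fields other than $\QQ$. There is one such group for each choice $\eps$ of a sign at every prime above $p$. Its dual $\cX^\eps(E)$ is expected to be a torsion Iwasawa module, and its $\mu$-invariant $\mu^\eps(E)$ enters the main term in the growth of the Tate--Shafarevich groups along $F_\infty$. In this setting $E[p]$ is always irreducible, so there is no isogeny to account for a positive $\mu$-invariant. For $F=\QQ$, Perrin-Riou \cite{PR03} and Pollack \cite[Conjecture~6.3]{Pol03} predicted that both signed $\mu$-invariants vanish.

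There has been much recent progress on this prediction. Geng and Zhai \cite{GZ26} proved it for each curve over $\QQ$ and all sufficiently large $p$. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT26} extended this to base changes to abelian fields, for large $p$ in certain congruence classes. He and Yan \cite[Theorem~1.12]{HY26} proved Pollack's conjecture at $p=3$ for all curves over $\QQ$ with $a_3=0$. Over general number fields, the vanishing of $\mu^\eps(E)$ is a common hypothesis in the study of congruences (see for example \cite{NS23}), and we know of no example in the literature where it fails.

The purpose of this article is to show that it does fail, already over quadratic fields. We take $p=3$ and fix an imaginary quadratic field $F$ in which $3=\fp\overline{\fp}$ splits. Let $\eta$ be the quadratic character of $F$, let $\omega$ be the mod $3$ cyclotomic character, and let $E_0$ be the curve $y^2=x^3-x$ over $\QQ_3$. We consider a continuous representation $\rb\colon G_\QQ\to\GL(V)$ on a two-dimensional $\FF_3$-vector space, subject to the following conditions.

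\begin{assumption}\label{as:det}
\textit{(determinant)} $\det\rb=\omega\eta$.
\end{assumption}

\begin{assumption}\label{as:even}
\textit{(even)} Complex conjugation acts on $V$ as $-1$.
\end{assumption}

\begin{assumption}\label{as:ss}
\textit{(supersingular)} $V\cong E_0[3]$ as representations of $G_{\QQ_3}$.
\end{assumption}

\begin{assumption}\label{as:im}
\textit{(image)} The image of $\rb$ is a $2$-group.
\end{assumption}

We say that an elliptic curve $E/F$ is \emph{of type $V$} if $E[3]\cong V$ as $G_F$-modules and $E$ has good reduction with $a_v(E)=0$ at both primes $v\mid 3$. Such a curve is congruent modulo $3$ to its Galois conjugate. Since $\rb$ is even, this congruence does not come from an elliptic curve over $\QQ$.

The argument runs as follows. In Section~\ref{sec:selmer}, we recall the signed Selmer groups and bound them from below by modules that depend only on $V$. In Section~\ref{sec:even}, we observe that Assumption~\ref{as:even} gives $V$ an Iwasawa cohomology of rank at least two over $\QQ$, on which two equal signs impose only one condition. This yields our first result.

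\begin{lthm}[Theorem~\ref{thm:lower}]\label{thmA}
Suppose that Assumptions~\ref{as:det}--\ref{as:im} hold and that $E/F$ is of type $V$. Then neither $\cX^{++}(E)$ nor $\cX^{--}(E)$ is finitely generated over $\ZZ_3$.
\end{lthm}

\noindent We construct a suitable $V$ for every $F$ in the same section. Theorem~\ref{thmA} leaves open the possibility that these modules are not torsion, and Kato's theorem does not apply to the curves in question. In Section~\ref{sec:aux}, we prove a criterion for torsion by a calculation modulo $9$. It asks that a few prescribed primes of multiplicative reduction split further in $F_\infty$ than every other bad prime. In Section~\ref{sec:sieve}, we meet this requirement by sieving the values of a binary quartic form. These steps are combined in Section~\ref{sec:final} to give the main theorem.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmB}
Let $F$ be any imaginary quadratic field in which $3$ splits. There are infinitely many elliptic curves $E/F$, with distinct $j$-invariants and with good reduction and $a_v(E)=0$ at both primes $v\mid3$, such that all four modules $\cX^\eps(E)$ are torsion and
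\[
\mu^{++}(E)\ge1,\qquad \mu^{--}(E)\ge1.
\]
\end{lthm}

The exact values are determined by Conjecture~A of Coates and Sujatha \cite{CS05}, which we verify for one representation $V$. In particular, the vanishing of the $\mu$-invariant depends on the signs.

\begin{lthm}[Theorem~\ref{thm:exact}]\label{thmC}
For $F=\QQ(\sqrt{-2})$, the curves in Theorem~\ref{thmB} can be chosen so that
\[
\mu^{++}(E)=\mu^{--}(E)=1,\qquad \mu^{+-}(E)=\mu^{-+}(E)=0.
\]
The same holds for every $F$ as in Theorem~\ref{thmB} if Conjecture~A is true.
\end{lthm}

The passage from $\mu$-invariants to residual Selmer groups is due to Greenberg and Vatsal \cite{GV00} in the ordinary case and to Kim \cite{Kim09} in the supersingular case. The count behind Theorem~\ref{thmA} is modelled on Greenberg's argument for curves with an odd ramified subgroup \cite[\S5]{Gre99}, with $V$ in place of the subgroup. Descent to a subfield as a source of unexpectedly large Selmer groups appears in \cite{CM09}, and the restriction of even representations to imaginary quadratic fields in \cite{Cal11}. Our auxiliary primes are in the spirit of \cite{Ram02}, and the counting uses the lattice method for binary forms as in \cite{Dan99}. The construction relies on the modular curve $X(3)$ being rational with only four cusps. We make no claim for $p\ge5$, and the conjecture over $\QQ$ is not affected.

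\subsection{Notation}
We write $\cO$ for the ring of integers of $F$ and $F_n$ for the $n$-th layer of $F_\infty$. Let $\Gamma=\Gal(F_\infty/F)$, identified with the Galois group of the cyclotomic $\ZZ_3$-extension of $\QQ$, and let $\kappa\colon G_\QQ\to\Gamma$ be the projection. Put
\[
\Lambda=\ZZ_3[[\Gamma]]=\ZZ_3[[X]],\qquad \Omega=\Lambda/3=\FF_3[[X]],\qquad k=\FF_3((X)),
\]
where $1+X$ is a topological generator of $\Gamma$. The involution of $\Lambda$ that inverts $\Gamma$ is denoted by $\iota$. Given a Galois module $M$ over $\ZZ_3$ and a finitely generated $\Lambda$-module $B$, we write $M_B=M\otimes_{\ZZ_3}B$, with $g$ acting as $g\otimes\kappa(g)^{-1}$. By Shapiro's lemma, the cohomology of $M_\Lambda$ is the Iwasawa cohomology of $M$.

For a finite set $\Sigma$ of primes of $F$, we write $G_\Sigma$ for the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. Such sets always contain the primes above $3$ and those at which the module under consideration ramifies. The \emph{depth} of a prime $\fl\nmid3$ of $F$ is the integer $\delta(\fl)\ge 0$ such that its decomposition group in $\Gamma$ has index $3^{\delta(\fl)}$. Thus $\delta(\fl)\ge s$ if and only if $\Nm\fl\equiv\pm1\bmod 3^{s+1}$.

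\section{Review of signed Selmer groups}\label{sec:selmer}

\subsection{The local conditions}
Let $E/\QQ_3$ have good reduction with $a_3(E)=0$, and let $T$ be its $3$-adic Tate module. Inertia acts on $E[3]$ through the fundamental characters $\omega_2,\omega_2^3$ of level two \cite{Ser72}. Hence $E[3]$ is absolutely irreducible, and the image of inertia is cyclic of order $8$, contains $-1$, and permutes the four lines of $E[3]$ transitively.

Let $K_n$ be the $n$-th layer of the cyclotomic $\ZZ_3$-extension $K_\infty$ of $\QQ_3$. Following Kobayashi, let $E^+(K_n)$ (resp.\ $E^-(K_n)$) be the group of $P\in E(K_n)$ such that $\Tr_{K_n/K_{m+1}}P\in E(K_m)$ for all even (resp.\ odd) $m$ with $0\le m<n$. Let $E^\pm(K_\infty)$ be the union of these groups. We put $\cH=H^1(\QQ_3,T_\Lambda)$, and denote by $\cL^\pm\subset\cH$ the annihilator of $E^\pm(K_\infty)\otimes\QQ_3/\ZZ_3$ under the local Tate pairing.

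\begin{proposition}\label{prop:local}
\begin{enumerate}
\item The $\Lambda$-module $\cH$ is free of rank two. For every finitely generated $\Lambda$-module $B$, the local cohomology of $T_B$ is concentrated in degree one, where it equals $\cH\otimes_\Lambda B$, functorially in $B$.
\item The quotients $\cH/\cL^\pm$ are free of rank one, and $\cH/(\cL^++\cL^-)\cong\ZZ_3$.
\item If $E'$ is another such curve, every $G_{\QQ_3}$-isomorphism $E[3]\cong E'[3]$ identifies the submodules $\cL^\pm/3\subset\cH/3$ attached to the two curves.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups $H^0(\QQ_3,E[3])$ and $H^2(\QQ_3,E[3])$ vanish, and $H^1(\QQ_3,E[3])$ has dimension two. The complex $R\Gamma(\QQ_3,T_\Lambda)$ is perfect and compatible with base change \cite{Nek06}, which gives (1). By \cite[Theorem~6.2]{Kob03}, the modules $\cL^\pm$ are the kernels of the two Coleman maps $\cH\to\Lambda$. Each of these is surjective, and their direct sum has cokernel $\ZZ_3$; see \cite[\S1]{KP07}. This is (2).

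The formal groups of $E$ and $E'$ have the same Honda type, so they are isomorphic over $\ZZ_3$ \cite{Hon70}. As the reductions have four rational points, both $T$ and $E^\pm(K_\infty)\otimes\QQ_3/\ZZ_3$ are determined by the formal group. This proves (3) for one isomorphism $E[3]\cong E'[3]$. By Schur's lemma, any other differs from it by a sign.
\end{proof}

\subsection{Residual Selmer modules}
From now on, $V$ satisfies Assumptions~\ref{as:det}--\ref{as:im}. By Proposition~\ref{prop:local}(3), the free module $\oH=H^1(\QQ_3,V_\Omega)$ has two canonical direct summands $\oL^\pm$ of rank one. For $v\mid3$ we have $F_v=\QQ_3$, and we denote the corresponding objects by $\oL_v^\pm\subset\oH_v$.

Fix a $G_F$-isomorphism $\bigwedge^2V\cong\mu_3$. For $B=\Omega$ or $\Omega/X^N$, it gives a perfect equivariant pairing
\[
\langle\ ,\ \rangle\colon V_B\times V_B\longrightarrow B(1),\qquad \langle a\otimes f,\,b\otimes g\rangle=(a\wedge b)\otimes f\iota(g),
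\]
and hence local pairings $(\ ,\ )_v$ on $H^1(F_v,V_B)$ with values in $B$. These are perfect for $v\mid 3$.

\begin{lemma}\label{lem:tame}
For $\fl\nmid3$, the group $H^1(F_\fl,V_\Omega)$ consists of unramified classes and is killed by $X^{3^{\delta(\fl)}}$.
\end{lemma}

\begin{proof}
The extension of $F_\fl$ cut out by $V$ has degree prime to $3$, so it suffices to prove both assertions over this field. There $V_\Omega$ is unramified, $\mu_3$ is trivial, and Frobenius minus one acts as a unit times $X^{3^{\delta(\fl)}}$. This operator is injective, so the lemma follows from the inflation--restriction sequence for inertia.
\end{proof}

It follows that $\bH=H^1(G_\Sigma,V_\Omega)$ does not depend on $\Sigma$. It is a finitely generated $\Omega$-module, and it is free because $H^0(F,V)=0$.

\begin{defn}
For $\eps=(\eps_v)_{v\mid3}\in\{+,-\}^2$, let
\[
\bS^\eps=\{y\in\bH:\loc_vy\in\oL_v^{\eps_v}\text{ for }v\mid3\},\qquad
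\bS^\eps_\perp=\{y\in\bH:(\oL_v^{\eps_v},\loc_vy)_v=0\text{ for }v\mid3\}.
\]
We write $r^\eps$ for the $\Omega$-rank of $\bS^\eps$.
\end{defn}

\begin{lemma}\label{lem:dual}
The image of $\bH\otimes k$ in $\bigoplus_{v\mid3}\oH_v\otimes k$ has dimension two, and $\bS^\eps_\perp$ has rank $r^\eps$.
\end{lemma}

\begin{proof}
The local groups away from $3$ are torsion. By Poitou--Tate duality \cite[\S5.4]{Nek06}, the image $I$ is therefore its own orthogonal complement in a space of dimension four. For any plane $J$ in this space we have $(I\cap J)^\perp=I+J^\perp$, and so $\dim(I\cap J)=\dim(I\cap J^\perp)$. We apply this to $J=\bigoplus_v\oL_v^{\eps_v}\otimes k$.
\end{proof}

\subsection{Comparison with the signed Selmer groups}
Let $E/F$ be of type $V$, with Tate module $T$, and fix an isomorphism $T/3\cong V$. We write $\cL_v^\pm\subset\cH_v$ for the modules of Proposition~\ref{prop:local} at $v\mid 3$.

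\begin{defn}
The module $\cX^\eps(E)$ is the Pontryagin dual of
\[
\ker\Big(\Sel_{3^\infty}(E/F_\infty)\longrightarrow\prod_{v\mid3}\frac{H^1(F_{\infty,v},E[3^\infty])}{E^{\eps_v}(F_{\infty,v})\otimes\QQ_3/\ZZ_3}\Big).
\]
We write $\mu^\eps(E)$ for the length of its localization at the prime ideal $(3)$ of $\Lambda$. This length is finite exactly when $\cX^\eps(E)$ is $\Lambda$-torsion, and it is then the usual $\mu$-invariant.
\end{defn}

Let $\bS_9^\eps(E)$ be the module of classes in $H^1(G_\Sigma,T_{\Lambda/9})$ whose localization at each $v\mid3$ lies in $\cL_v^{\eps_v}/9$.

\begin{proposition}\label{prop:compare}
We have $\mu^\eps(E)\ge r^\eps$. If the reduction map $\bS_9^\eps(E)\to\bS^\eps$ is zero, then $\cX^\eps(E)$ is torsion and $\mu^\eps(E)=r^\eps$.
\end{proposition}

\begin{proof}
Put $P=\bigoplus_{v\mid3}\cH_v/\cL_v^{\eps_v}$, which is free of rank two. Consider the Selmer complex
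\[
C=\operatorname{Cone}\big(R\Gamma(G_\Sigma,T_\Lambda)\to P[-1]\big)[-1].
\]
It is perfect, and for each quotient ring $B$ of $\Lambda$ there is an exact sequence
\begin{equation}\label{eq:cone}
0\to H^1(C\otimes^{\mathbb L}B)\to H^1(G_\Sigma,T_B)\to P\otimes B\to H^2(C\otimes^{\mathbb L}B)\to H^2(G_\Sigma,T_B)\to0.
\end{equation}
For $B=\FF_3$ there is no cohomology in other degrees, and the global Euler characteristic formula gives $\dim H^1(G_\Sigma,V)-\dim H^2(G_\Sigma,V)=2$. Hence $C$ is represented by a square matrix over $\Lambda$, placed in degrees one and two.

Up to the involution $\iota$, Poitou--Tate duality gives an exact sequence
\[
H^1(G_\Sigma,T_\Lambda)\to P\to\cX^\eps(E)\to H^2(G_\Sigma,T_\Lambda)\to\bigoplus_{v\in\Sigma}H^2(F_v,T_\Lambda),
\]
whose last term is finitely generated over $\ZZ_3$. Comparing with \eqref{eq:cone}, we see that $\mu^\eps(E)$ is the length of $H^2(C)_{(3)}$. Thus $\mu^\eps(E)=\sum a_i$, where $3^{a_i}$, with $0\le a_i\le\infty$, are the elementary divisors of our matrix over the discrete valuation ring $\Lambda_{(3)}$. By \eqref{eq:cone}, the kernels of the matrix modulo $3$ and modulo $9$ are $\bS^\eps$ and $\bS_9^\eps(E)$. So exactly $r^\eps$ of the $a_i$ are non-zero, and the reduction map is non-zero if some $a_i\ge2$.
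\end{proof}

\section{Even representations}\label{sec:even}

\subsection{A lower bound}

\begin{theorem}[Theorem~\ref{thmA}]\label{thm:lower}
We have $r^{++}\ge1$ and $r^{--}\ge1$. Consequently, if $E$ is of type $V$, then neither $\cX^{++}(E)$ nor $\cX^{--}(E)$ is finitely generated over $\ZZ_3$.
\end{theorem}

\begin{proof}
Let $S$ consist of $3$, $\infty$ and the primes that ramify in $F$ or in $V$, and put $\bH_\QQ=H^1(G_{\QQ,S},V_\Omega)$. By Assumption~\ref{as:even} and the global Euler characteristic formula,
\[
\rank\bH_\QQ-\rank H^2(G_{\QQ,S},V_\Omega)=2.
\]
Restriction embeds $\bH_\QQ$ in $\bH$, since $[F:\QQ]$ is prime to $3$. The decomposition groups at $\fp$ and $\overline\fp$ are decomposition groups at $3$ in $G_\QQ$. They are conjugate there, and $\oL^\pm$ is canonical. Hence
\begin{equation}\label{eq:descent}
\bH_\QQ\cap\bS^\eps=\{y\in\bH_\QQ:\loc_3y\in\oL^{\eps_\fp}\cap\oL^{\eps_{\overline\fp}}\}.
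\end{equation}
For equal signs, this is the kernel of a map from a module of rank at least two to a module of rank one. The last assertion follows from Proposition~\ref{prop:compare}.
\end{proof}

\begin{proposition}\label{prop:exact}
If $\bH$ has rank two, then $r^{++}=r^{--}=1$ and $r^{+-}=r^{-+}=0$.
\end{proposition}

\begin{proof}
In this case $\bH_\QQ\otimes k=\bH\otimes k$. By Lemma~\ref{lem:dual}, the map $\loc_3\colon\bH_\QQ\otimes k\to\oH\otimes k$ is injective, hence bijective. The lines $\oL^+\otimes k$ and $\oL^-\otimes k$ are distinct by Proposition~\ref{prop:local}(2). The result follows from \eqref{eq:descent}.
\end{proof}

\subsection{Construction of $V$}
A two-dimensional representation of $G_{\QQ_3}$ over $\FF_3$ with inertial characters $\omega_2,\omega_2^3$ becomes induced from the unramified quadratic extension over $\overline\FF_3$, and is determined by its determinant. Since $\eta$ is trivial on $G_{\QQ_3}$, Assumption~\ref{as:ss} follows from Assumption~\ref{as:det} once the inertial characters are $\omega_2,\omega_2^3$.

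\begin{proposition}\label{prop:exist}
For every $F$, there exists $V$ satisfying Assumptions~\ref{as:det}--\ref{as:im}.
\end{proposition}

\begin{proof}
Write $F=\QQ(\sqrt{-n})$ with $n$ squarefree, and put
\[
d=3n,\qquad t=\tfrac32(n+1),\qquad m=t^2-d=\big(\tfrac32(n-1)\big)^2+2d,\qquad \beta=2+\frac{2\sqrt m}{t}.
\]
Then $0<m<t^2$ and $\ord_3m=1$. The element $\beta$ is totally positive, and its norm $4d/t^2$ has odd $3$-adic valuation. Hence $\QQ(\sqrt\beta)$ is a totally real quartic field, totally ramified at $3$. It defines a homomorphism $G_\QQ\to S_4\cong\PGL_2(\FF_3)$ whose image is a $2$-group. Its trace form is
\[
\langle1,m\rangle\perp\langle2,2md\rangle\cong\langle1,1,2,2d\rangle,
\]
where we use that $\langle1,2d\rangle$ represents $m$, so that $\langle m,2md\rangle\cong\langle1,2d\rangle$.

By Serre's formula \cite[Th\'eor\`eme~1]{Ser84}, the obstruction to lifting the homomorphism attached to a quartic \'etale algebra to the double cover $\GL_2(\FF_3)$ depends only on the trace form. The algebra $\QQ\times\QQ\times\QQ(\sqrt d)$ has trace form $\langle1,1,2,2d\rangle$, and its homomorphism lifts to $1\oplus\omega\eta$. Our homomorphism therefore has a lift $\rb$. The determinant of $\rb$ is the sign character, which cuts out $\QQ(\sqrt d)$ and so equals $\omega\eta$.

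Inertia at $3$ has cyclic image and acts transitively on four letters. Its characters on $V$ thus have order $8$, and are $\omega_2,\omega_2^3$ or $\omega_2^5,\omega_2^7$. Twisting by $\omega$ if necessary, we obtain the first pair. Complex conjugation acts as a scalar, which becomes $-1$ after twisting by $\eta$ if necessary. Neither twist changes the determinant.
\end{proof}

\subsection{An example over $\QQ(\sqrt{-2})$}
Let $K=\QQ(\sqrt2)$, which has narrow class number one and fundamental unit $\theta=1+\sqrt2$. We have
\[
(\cO_K/3)^\times=\langle\theta\rangle,\qquad(\cO_K/8)^\times=\langle-1\rangle\times\langle5\rangle\times\langle\theta\rangle,
\]
where $\theta$ has order $8$ in both groups and $\theta^4\equiv1+4\sqrt2\bmod8$. Let $\zeta$ be a primitive eighth root of unity. Define characters of these two groups by
\[
\psi_3(\theta)=\zeta;\qquad\psi_8(-1)=-1,\quad\psi_8(5)=1,\quad\psi_8(\theta)=\zeta^3.
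\]
The product $\psi_3(\alpha)\psi_8(\alpha)\operatorname{sgn}(\Nm\alpha)$ is trivial on units. It defines a totally odd ray class character $\psi$ of conductor $(24)$, whose conjugate under $\Gal(K/\QQ)$ is $\psi^3$. We regard $\psi$ as a Galois character by means of arithmetic Frobenius elements. We reduce its values through the map $\ZZ[\zeta]\to\cO_K/3=\FF_9$ that sends $\zeta$ to $\theta$.

\begin{lemma}\label{lem:Lvalue}
We have $L(0,\psi^{-1})=4(1-\zeta-\zeta^3)$. Its reduction in $\FF_9$ is non-zero.
\end{lemma}

\begin{proof}
We follow Siegel's method of diagonal restriction \cite{Sie69}. Put $\sigma(\fa)=\sum_{\fb\mid\fa}\psi^{-1}(\fb)$, and let $\chi$ be the quadratic Dirichlet character of conductor $12$. Note that $\psi((a))=\chi(a)$ for positive integers $a$. The Hilbert Eisenstein series of weight one attached to $(1,\psi^{-1})$ restricts on the diagonal to
\[
g=\tfrac14L(0,\psi^{-1})+\sum_{n\ge1}\ \sum_{x\in\ZZ,\ |x|<n\sqrt2}\sigma\big((x+n\sqrt2)\big)\,q^n\ \in M_2(\Gamma_0(24),\chi).
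\]
Since $\psi$ is primitive, $g$ vanishes at the cusps $a/c$ with $1<\gcd(c,24)<24$; see \cite{DK21} for the constant terms. The dimension formula \cite{CO77} gives $S_2(\Gamma_0(24),\chi)=0$. The forms that vanish at all cusps other than $0$ and $\infty$ are therefore spanned by $G_1(2z)$ and $G_2(z)$, where
\[
G_1=-1+\sum_{n\ge1}\sum_{d\mid n}\chi(d)d\,q^n,\qquad G_2=\sum_{n\ge1}\sum_{d\mid n}\chi(n/d)d\,q^n=q+2q^2+\cdots.
\]
The coefficients of $q$ and $q^2$ in $g$ are $3$ and $5+t$, where $t$ is the sum of the values of $\psi^{-1}$ at the two primes above $7$. Hence $g=3G_2(z)+(t-1)G_1(2z)$, and $L(0,\psi^{-1})=4(1-t)$.

The element $3+\sqrt2$ has norm $7$. It is congruent to $\theta^6$ modulo $3$ and to $5\theta^3$ modulo $8$. Thus $\psi((3+\sqrt2))=\zeta^{15}=\zeta^{-1}$, and $t=\zeta+\zeta^3$. This reduces to $\theta+\theta^3=2$ in $\FF_9$.
\end{proof}

\begin{proposition}\label{prop:example}
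For $F=\QQ(\sqrt{-2})$, there exists $V$ satisfying Assumptions~\ref{as:det}--\ref{as:im} for which $\bH$ has rank two.
\end{proposition}

\begin{proof}
The reduction of $\operatorname{Ind}_K^\QQ\psi$ is absolutely irreducible with traces in $\FF_3$, so it has a model $V$ over $\FF_3$. Its determinant is the product of $\chi$ and the character of $K$, which is $\omega\eta$. Assumptions~\ref{as:even} and~\ref{as:im} are clear. For totally positive $\alpha\equiv1\bmod8$ prime to $3$, the value $\psi((\alpha))$ reduces to $\alpha\bmod 3$. By Lubin--Tate theory, the inertial characters at $3$ are then $\omega_2,\omega_2^3$, and Assumption~\ref{as:ss} holds.

Let $K_\psi$ be the cyclic CM extension of $K$ of degree $8$ cut out by $\psi$. It does not contain $\mu_3$, since its quadratic subextension over $K$ is totally real. Let $S=\{2,3,\infty\}$. By Shapiro's lemma and class field theory, the locally trivial classes in $H^1(G_{\QQ,S},V)\otimes\FF_9$ inject into the group of $\Gal(K_\psi/K)$-homomorphisms $\mathrm{Cl}(K_\psi)\to\FF_9(\psi)$. Brumer's conjecture, proved away from $2$ in \cite{DK23}, implies that $|\mu(K_\psi)|$ times the Stickelberger element kills the odd part of $\mathrm{Cl}(K_\psi)$. The value of $\psi$ on the Stickelberger element is $L(0,\psi^{-1})$. By Lemma~\ref{lem:Lvalue}, there are thus no non-zero locally trivial classes.

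The Cartier dual of $V$ is $V'=V\otimes\eta$. Neither module has inertia invariants at $2$ or $3$, so the local $H^2$ of both vanish at these primes. Poitou--Tate duality now gives $H^2(G_{\QQ,S},V')=0$. Complex conjugation acts trivially on $V'$, so the Euler characteristic formula gives $H^1(G_{\QQ,S},V')=0$. By duality again, $H^2(G_{\QQ,S},V)=0$. Hence $H^2(G_\Sigma,V)=0$ for the set $\Sigma$ of primes of $F$ above $6$. Nakayama's lemma gives $H^2(G_\Sigma,V_\Omega)=0$, and the Euler characteristic formula gives $\rank\bH=2$.
\end{proof}

\section{Auxiliary primes and a criterion for torsion}\label{sec:aux}

\subsection{Choice of the primes}
Let $M$ be the extension of $F$ cut out by $V$, and put $M_\infty=MF_\infty$. By Assumption~\ref{as:im}, we have $\Gal(M_\infty/F)=\Gal(M/F)\times\Gamma$. Each $y\in\bH$ restricts to a homomorphism $G_{M_\infty}\to V_\Omega$. We extend linear forms $\lambda\colon V\to\FF_3$ to $\Omega$-linear maps $V_\Omega\to\Omega$. Let $h$ be the rank of $\bH$, and let $\mathcal U$ be the collection of the modules $\bS^\eps$ and $\bS^\eps_\perp$ for all $\eps$.

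\begin{lemma}\label{lem:sigma}
There exist $\sigma_1,\dots,\sigma_h\in G_{M_\infty}$ with the following property. If $U\in\mathcal U$ has rank $r$, and $\lambda_1,\dots,\lambda_r$ are any non-zero linear forms on $V$, then the map
\[
U\longrightarrow\Omega^r,\qquad y\longmapsto\big(\lambda_j(y(\sigma_j))\big)_{1\le j\le r}
\]
is injective.
\end{lemma}

\begin{proof}
Let $y\in\bH$ be non-zero. A central element of $\Gal(M_\infty/F)$ acts on $V_\Omega$ as $-1$, so $H^1(\Gal(M_\infty/F),V_\Omega)=0$, and $y(G_{M_\infty})\ne0$. This image is a closed subgroup of $V_\Omega$ stable under $\Gal(M/F)\times\Gamma$. As $V$ is absolutely irreducible, it equals $V\otimes I$ for a non-zero ideal $I$ of $\Omega$. For $\lambda\ne0$, the kernel of $\lambda\circ y$ in $G_{M_\infty}$ therefore has infinite index, and Haar measure zero.

Suppose that $\sigma_1,\dots,\sigma_{j-1}$ have been chosen. As $U$ and $\lambda_1,\dots,\lambda_{j-1}$ vary, we obtain finitely many maps $U\to\Omega^{j-1}$. Pick a non-zero element $y$ in each non-zero kernel, and choose $\sigma_j$ so that $\lambda(y(\sigma_j))\ne0$ for all these $y$ and all $\lambda\ne0$. Each step lowers the rank of every non-zero kernel by one.
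\end{proof}

Fix $c\ge1$ such that the determinants of the finitely many maps in Lemma~\ref{lem:sigma} are all non-zero modulo $X^c$. In what follows, implied constants are independent of the integer $s$.

\begin{proposition}\label{prop:primes}
For all sufficiently large $s$, there are primes $\fq_1,\dots,\fq_h$ of $F$, split completely in $M$, and Frobenius elements $\varphi_j\in G_F$ at these primes, such that
\[
\delta(\fq_j)=s+h-j,\qquad\log\Nm\fq_j\ll s,\qquad y(\varphi_j)\equiv y(\sigma_j)\bmod X^c\quad(y\in\bH).
\]
\end{proposition}

\begin{proof}
The group $G_{MF_c}$ acts trivially on $V_\Omega/X^c$. The common kernel on this group of the classes $y\bmod X^c$ defines a finite Galois extension $M'/F$, independent of $s$. Put $s_j=s+h-j$. Since $\kappa(G_{M'})$ is open in $\Gamma$, for large $s$ there is $g_j\in\sigma_jG_{M'}$ such that $\kappa(g_j)$ generates $\Gamma^{3^{s_j}}$. We need a small prime whose Frobenius class in $\Gal(M'F_{s_j+1}/F)$ contains $g_j$.

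We use the following consequence of the theorem of Thorner and Zaman \cite[Theorem~1.1]{TZ17}. Let $K'\supset F$ be a fixed number field. Let $L'/F$ be a finite Galois extension that is abelian over $K'$, and suppose that the characters of $\Gal(L'/K')$ have conductors of norm at most $Q$. Then each conjugacy class meeting $\Gal(L'/K')$ is the Frobenius class of an unramified prime of $F$ of norm $\ll_{K'}Q^{O(1)}$. We take for $K'$ the fixed field of $\sigma_j$ in $M'$, and $L'=M'F_{s_j+1}$. This is the compositum of a fixed cyclic extension of $K'$ and a subfield of $K'(\mu_{3^{s_j+2}})$, so $\log Q\ll s$.
\end{proof}

\subsection{A calculation modulo $9$}

\begin{theorem}\label{thm:criterion}
Let $s$ be sufficiently large, and let $\fq_1,\dots,\fq_h$ be as in Proposition~\ref{prop:primes}. Let $E/F$ be of type $V$, and suppose that
\begin{enumerate}
\item $E$ has multiplicative reduction at each $\fq_j$, with minimal discriminant of valuation $3$;
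\item every other prime of bad reduction has depth less than $s$.
\end{enumerate}
Then $\cX^\eps(E)$ is torsion and $\mu^\eps(E)=r^\eps$ for every $\eps$.
\end{theorem}

\begin{proof}
We assume that $3^{s-1}>c$. Let $\Sigma$ consist of the bad primes of $E$ and the primes above $3$, and write $r=r^\eps$ and $s_j=\delta(\fq_j)$. By Proposition~\ref{prop:compare}, it is enough to show that every $z\in\bS_9^\eps(E)$ has zero reduction.

Suppose that the reduction of $z$ is $X^Ny$ with $y\in\bS^\eps\setminus X\bS^\eps$. Multiplying $z$ by a power of $X$, we may assume that $N\ge3^{s_1}$. Choose cocycles, denoted by the same letters, such that $z\bmod3=X^Ny$. Put $B=\Omega/X^N$. Then
\[
z\bmod X^N=3w
\]
for a cocycle $w\colon G_\Sigma\to V_B$, where multiplication by $3$ identifies $V_B$ with $3T_{\Lambda/(9,X^N)}$. For every $y'\in\bS_\perp^\eps$, global reciprocity gives
\begin{equation}\label{eq:recip}
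\sum_{v\in\Sigma}(w,y')_v=0\quad\text{in }B.
\end{equation}
We examine the terms in turn.

Let $v\mid3$. The module $\cH_v/\cL_v^{\eps_v}$ is free, and $3\colon B\to\Lambda/(9,X^N)$ is injective. By Proposition~\ref{prop:local}(1), the local condition on $z$ implies that $\loc_vw\in\oL_v^{\eps_v}\otimes B$. Hence $(w,y')_v=0$.

Let $v=\fq_j$ with $j\le r$, and write $\varphi=\varphi_j$. Wild inertia acts trivially and has order prime to $3$, so the local cocycles factor through the tame quotient. Let $\tau$ be a generator of tame inertia, so that $\varphi\tau=\tau^{\Nm v}\varphi$. By (1) and the theory of the Tate curve, $T$ has a basis $e_1,e_2$ with
\[
\tau e_1=e_1,\qquad\tau e_2=e_2+3e_1.
\]
Let $\lambda_j$ be the $e_2$-coordinate on $V$. As $y$ is unramified, we have $z(\tau)=3b$ for some $b\in V_\Omega$. Thus $\tau^3$ acts trivially on $T_{\Lambda/9}$ and $z(\tau^3)=0$. Since $\Nm v\equiv1\bmod3$, it follows that $z(\varphi\tau)=z(\tau\varphi)$, that is,
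\[
(\varphi-1)z(\tau)=(\tau-1)z(\varphi).
\]
The element $\varphi$ acts trivially on $V$. Dividing by $3$, we obtain the identity
\[
(\kappa(\varphi)^{-1}-1)\,b=X^N\lambda_j(y(\varphi))\,e_1
\]
in $V_\Omega$. Therefore $w(\tau)=u_jX^{N-3^{s_j}}\lambda_j(y(\varphi_j))\,e_1$ with $u_j\in\Omega^\times$. The class $y'$ is unramified, so the local pairing is $\pm\langle w(\tau),y'(\varphi)\rangle$, where $\tau$ is used to trivialize $\mu_3$. This gives
\begin{equation}\label{eq:pole}
(w,y')_{\fq_j}=\pm u_jX^{N-3^{s_j}}\,\lambda_j(y(\varphi_j))\cdot\iota\big(\lambda_j(y'(\varphi_j))\big).
\end{equation}

Every remaining prime of $\Sigma$, including $\fq_{r+1},\dots,\fq_h$, has depth at most $s_r-1$. By Lemma~\ref{lem:tame} applied to $y'$, its term in \eqref{eq:recip} is killed by $X^{3^{s_r-1}}$.

By Proposition~\ref{prop:primes} and the choice of $c$, the functionals $x\mapsto\lambda_j(x(\varphi_j))$, $1\le j\le r$, define maps $\bS^\eps\to\Omega^r$ and $\bS_\perp^\eps\to\Omega^r$ whose determinants are non-zero modulo $X^c$. (Here we represent the elements of the free module $\bH$ by cocycles depending linearly on the class.) Given $j\le r$, we may thus choose $y'$ so that $\lambda_i(y'(\varphi_i))$ equals $X^c$ for $i=j$ and vanishes for the other $i\le r$. Then \eqref{eq:recip} and \eqref{eq:pole} show that
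\[
\ord_X\lambda_j(y(\varphi_j))\ge3^{s_j}-3^{s_r-1}-c\ge2\cdot3^{s-1}-c>c.
\]
This holds for all $j\le r$. Cramer's rule now gives $y\in X\bS^\eps$, a contradiction.
\end{proof}

\section{Elliptic curves with prescribed $3$-torsion}\label{sec:sieve}

\subsection{The twisted Hesse pencil}
Families of the following kind are studied in \cite{RS95}.

\begin{lemma}\label{lem:family}
There are binary forms $a_4,a_6,D$ over $\cO$, of degrees $4,6,4$, with the following properties. For a vector $x$ with $D(x)\ne0$, let $E_x$ be the curve in short Weierstrass form with coefficients $a_4(x),a_6(x)$.
\begin{enumerate}
\item The discriminant of $E_x$ is $c_0D(x)^3$ for a constant $c_0\in F^\times$. The form $D$ is separable and prime to $a_4$, and its roots form a $G_F$-set isomorphic to $\PP(V)$.
\item For $x\in F^2$, we have $E_x[3]\cong V$.
\item For each $v\mid3$, there is a non-empty open subset of $\PP^1(F_v)$ on which $E_x$ has good reduction with $a_v=0$.
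\end{enumerate}
\end{lemma}

\begin{proof}
Consider the fine moduli curve over $F$ of elliptic curves $E$ with a symplectic isomorphism $E[3]\cong V$. Its compactification is a twist of $X(3)$. It has genus zero and four cusps, indexed by $\PP(V)$, at which the universal curve has fibres of type $I_3$. The Hodge bundle thus has degree one. It is defined over $F$, so the base is $\PP^1_F$ and the Hodge bundle is $\cO_{\PP^1}(1)$. A minimal Weierstrass equation over $\PP^1_F$ gives (1) and (2), after clearing denominators.

By Assumption~\ref{as:ss}, there is an isomorphism $E_0[3]\cong V$ over $F_v$. If it is not symplectic, we replace $E_0$ by a $2$-isogenous curve, which multiplies the Weil pairing by $2=-1$. In either case we obtain an $F_v$-point of the moduli curve whose fibre has good reduction and $a_v=0$. This is an open condition on the Weierstrass coefficients.
\end{proof}

The decomposition groups above $3$ are transitive on $\PP(V)$. Hence $D$ is irreducible over $F$, and also over $F_\fp$ and $F_{\overline\fp}$.

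Let $\Sigma_0$ consist of the primes at which one of $6$, $c_0$, the discriminant of $D$ and the resultant of $a_4$ and $D$ is not a unit. Call $x\in\cO^2$ \emph{primitive} if its coordinates generate $\cO$. For such $x$ and $\fl\notin\Sigma_0$, the curve $E_x$ has good reduction at $\fl$ if $\fl\nmid D(x)$. Otherwise it has multiplicative reduction, with minimal discriminant of valuation $3\ord_\fl D(x)$.

\subsection{Three counting estimates}
For an ideal $\fa$ prime to $\Sigma_0$, let $\varrho(\fa)$ be the number of roots of $D$ in $\PP^1(\cO/\fa)$. This function is multiplicative, and $\varrho(\fl^n)=\varrho(\fl)\le4$ is the number of primes of relative degree one above $\fl$ in the quartic extension of $F$ defined by $D$. Counting ideals in that field, and applying Mertens' theorem there, gives
\begin{equation}\label{eq:rho}
\sum_{\Nm\fa\le A}\varrho(\fa)\ll A,\qquad\prod_{\Nm\fl\le A,\ \fl\notin\Sigma_0}\Big(1-\frac{\varrho(\fl)}{\Nm\fl}\Big)\ll\frac1{\log A}\qquad(A\ge2).
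\end{equation}

Next, we recall the upper bound sieve in $\cO$ (see \cite{Hux68} and \cite[Lemma~4.1]{HR74}). Let $R\ge2$. For each prime $\fl\nmid6$ of norm at most $R$, exclude $\nu(\fl)\le4$ residue classes modulo $\fl$. Then the number of remaining elements of $\cO$ in any disc of radius $R$ is
\begin{equation}\label{eq:sieve}
\ll R^2\prod_{\fl}\Big(1-\frac{\nu(\fl)}{\Nm\fl}\Big),
\end{equation}
with a constant depending only on $F$.

Finally, we view $\cO^2$ as a lattice in $\mathbb C^2$ with its Euclidean norm.

\begin{lemma}\label{lem:lattice}
Let $L\subset\cO^2$ be an $\cO$-submodule of finite index $I$. If $L$ contains two $F$-independent vectors of length at most $Z$, then it has $\ll Z^4/I$ vectors of length at most $2Z$. In all cases, it has $\ll1+Z^4/I$ primitive vectors of length at most $Z$.
\end{lemma}

\begin{proof}
Under the first hypothesis, $L$ contains four $\mathbb R$-independent vectors of length $\ll Z$. It thus has a fundamental domain of diameter $\ll Z$, and we compare volumes. For the second assertion, note that two primitive vectors on the same $F$-line differ by a unit of $\cO$.
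\end{proof}

\subsection{Avoiding primes of large depth}

\begin{theorem}\label{thm:sieve}
Let $s$ be sufficiently large, and let $\fq_1,\dots,\fq_h$ be as in Proposition~\ref{prop:primes}. There is a primitive $x\in\cO^2$ such that $E_x$ satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{theorem}

\begin{proof}
We may assume that the primes of $\Sigma_0$ not above $3$ have depth less than $s$. Each $\fq_j$ splits completely in $M$, so $D$ has a simple root modulo $\fq_j$. For a fixed large $e$, put
\[
\fm=\prod_{v\in\Sigma_0}v^e\prod_{j=1}^h\fq_j^2.
\]
By Lemma~\ref{lem:family}, we can choose $\xi_0\in\PP^1(\cO/\fm)$ such that, for primitive $x$ reducing to $\xi_0$, the curve $E_x$ is of type $V$, we have $\ord_{\fq_j}D(x)=1$ for all $j$, and the part $\fa_0$ of the ideal $(D(x))$ supported on $\fm$ does not depend on $x$. Set
\[
W=3^{16s}\,\Nm\fm,\qquad Z=\exp(W^2),\qquad\cN=Z^4/\Nm\fm.
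\]
The bound on $\Nm\fq_j$ in Proposition~\ref{prop:primes} gives
\begin{equation}\label{eq:loglog}
\log\log Z\ll s.
\end{equation}
Let $\cA$ be the set of primitive $x$ of length at most $Z$ that reduce to $\xi_0$. Call a prime $\fl\nmid\fm$ \emph{deep} if $\delta(\fl)\ge s$. It suffices to find $x\in\cA$ such that $D(x)$ has no deep prime factor.

\smallskip
\noindent\emph{Step 1: the size of $\cA$.}
The number of prime factors of $\fm$ is bounded, so there are $\gg\Nm\fm$ classes in $(\cO/\fm)^2$ representing $\xi_0$. Each contains $\asymp Z^4/\Nm\fm^2$ vectors of length at most $Z$. For $\fl\nmid\fm$ with $\Nm\fl\le Z$, the proportion of these vectors lying in $\fl\cO^2$ is $(1+o(1))\Nm\fl^{-2}$ as $s\to\infty$, uniformly in $\fl$. The larger primes divide $O(Z^3)$ non-zero vectors in all. As $\sum_{\fl\nmid6}\Nm\fl^{-2}<1/2$, we obtain $|\cA|\gg\cN$.

If $\fa$ is prime to $\fm$, the elements $x\in\cA$ with $\fa\mid D(x)$ lie in $\varrho(\fa)$ submodules of $\cO^2$ of index $\Nm\fm\,\Nm\fa$. There is one for each root $\xi$ of $D$ modulo $\fa$, consisting of the vectors on the line $\xi_0$ modulo $\fm$ and on the line $\xi$ modulo $\fa$.

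\smallskip
\noindent\emph{Step 2: deep primes with $\Nm\fl\le Z^4W$.}
A deep prime lies above a rational prime congruent to $\pm1$ modulo $3^{s+1}$. By Lemma~\ref{lem:lattice}, Chebyshev's bound and the Brun--Titchmarsh inequality, the number of $x\in\cA$ with a deep factor in this range is
\[
\ll\sum_\fl\Big(1+\frac{\cN}{\Nm\fl}\Big)\ll\frac{Z^4W}{\log Z}+\frac{\cN\log\log Z}{3^s}\ll s\,3^{-s}\cN.
\]

\smallskip
\noindent\emph{Step 3: deep primes with $\Nm\fl>Z^4W$.}
Call $x\in\cA$ \emph{exceptional} if $D(x)$ has such a factor. Since $\Nm D(x)\ll Z^8$, we then have
\begin{equation}\label{eq:factor}
(D(x))=\fa_0\fa\fl,\qquad\fa+\fm=\cO,\qquad\Nm\fa\ll Z^4/W=3^{-16s}\cN.
\end{equation}
Fix $\fa$ and one of the associated submodules $L$. We count the exceptional $x\in L$ with cofactor $\fa$. Let $y$ be a shortest non-zero vector of $L$, and put $R=Z/|y|$. By Minkowski's theorem,
\[
Z\ge R\gg(\cN/\Nm\fa)^{1/4}\gg3^{4s}.
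\]
The line $Fy$ contains $O(1)$ primitive vectors. We sort the other exceptional vectors into cosets $x_1+\cO y$, with $x_1$ itself exceptional. Each such coset contains $\gg R^2$ vectors of length at most $2Z$. By Lemma~\ref{lem:lattice}, the number of cosets is $\ll\cN/(R^2\Nm\fa)$. In a given coset, the vectors to be counted are of the form $x=x_1+ty$ with $t\in\cO$ and $|t|\le2R$.

As $\fl$ is deep, \eqref{eq:factor} gives
\begin{equation}\label{eq:cong}
\Nm D(x_1+ty)\equiv\pm\Nm(\fa_0\fa)\bmod3^{s+1}.
\end{equation}
Write $(t_1,t_2)$ for the image of $t$ in $\cO_\fp\times\cO_{\overline\fp}=\ZZ_3^2$. The left side of \eqref{eq:cong} is $P_1(t_1)P_2(t_2)$, where $P_1,P_2\in\ZZ_3[t]$ are the two images of the polynomial $D(x_1+ty)$. Since $D$ has no zero on the compact set $\PP^1(F_{\overline\fp})$, the valuation of $P_2(t_2)$ is bounded for primitive $x$. The leading coefficient of $P_1$ is $D(y)$, and its valuation is bounded for the same reason. Indeed, if $\fp^f=(\pi)$ is a fixed principal power of $\fp$, then $y\notin\fp^{e+f}\cO^2$, as otherwise $y/\pi$ would be a shorter vector of $L$. For fixed $t_2$, the congruence \eqref{eq:cong} thus forces $t_1$ to lie within $3$-adic distance $O(3^{-s/4})$ of a root of one of two quartic polynomials. Hence $t$ lies in a proportion $O(3^{-s/4})$ of the classes modulo $3^{s+1}$.

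In each of these classes, write $t=t_0+3^{s+1}t'$. Then $t'$ lies in a disc of radius $R'=2R/3^{s+1}\ge R^{1/2}$. Consider the ideal
\[
\fb=\fm\,\fa\,D(y)\det(x_1,y),
\]
which is non-zero and has norm $Z^{O(1)}$. By \eqref{eq:factor}, a prime $\fl'\nmid\fb$ of norm at most $R'$ does not divide $D(x)$. Modulo $\fl'$, the map $t\mapsto x_1+ty$ is a bijection onto the complement of $y$ in the projective line, and $y$ is not a root of $D$. So exactly $\varrho(\fl')$ classes of $t'$ are excluded. We apply \eqref{eq:sieve} and \eqref{eq:rho}. Omitting the primes that divide $\fb$ costs a factor $(\log\log Z)^{O(1)}$, which is $s^{O(1)}$ by \eqref{eq:loglog}. The coset therefore contains
\[
\ll s^{O(1)}3^{-s/4}R^2/\log R
\]
of the vectors being counted.

We sum over the cosets, the submodules $L$ and the ideals $\fa$. The number of exceptional vectors is
\[
\ll\sum_{\Nm\fa\ll3^{-16s}\cN}\varrho(\fa)\Big(1+\frac{s^{O(1)}3^{-s/4}\,\cN}{\Nm\fa\,\log(\cN/\Nm\fa)}\Big)\ll3^{-16s}\cN+s^{O(1)}3^{-s/4}\cN\log\log Z,
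\]
by \eqref{eq:rho} and a dyadic decomposition.

\smallskip
By \eqref{eq:loglog}, Steps 2 and 3 together remove $o(\cN)$ vectors as $s\to\infty$. In view of Step 1, some element of $\cA$ remains.
\end{proof}

\section{Iwasawa invariants of the signed Selmer groups}\label{sec:final}

We can now prove Theorems~\ref{thmB} and~\ref{thmC}.

\begin{theorem}[Theorem~\ref{thmB}]\label{thm:main}
Let $F$ be an imaginary quadratic field in which $3$ splits. A representation $V$ satisfying Assumptions~\ref{as:det}--\ref{as:im} exists. For any such $V$, there are infinitely many elliptic curves $E/F$ of type $V$, with distinct $j$-invariants, such that $\cX^\eps(E)$ is torsion and $\mu^\eps(E)=r^\eps$ for all four choices of $\eps$. In particular, $\mu^{++}(E)\ge1$ and $\mu^{--}(E)\ge1$.
\end{theorem}

\begin{proof}
The existence of $V$ is Proposition~\ref{prop:exist}. For each large $s$, Theorem~\ref{thm:sieve} provides a curve to which Theorem~\ref{thm:criterion} applies. Its $j$-invariant has a pole at a prime of depth at least $s$, so infinitely many $j$-invariants occur. The last assertion follows from Theorem~\ref{thm:lower}.
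\end{proof}

Conjecture~A of \cite{CS05} asserts that the dual fine Selmer group of $E$ over $F_\infty$ is finitely generated over $\ZZ_3$.

\begin{theorem}[Theorem~\ref{thmC}]\label{thm:exact}
Suppose either that $F=\QQ(\sqrt{-2})$ and $V$ is as in Proposition~\ref{prop:example}, or that Conjecture~A holds for some curve of type $V$. Then the curves of Theorem~\ref{thm:main} satisfy
\[
\mu^{++}(E)=\mu^{--}(E)=1,\qquad\mu^{+-}(E)=\mu^{-+}(E)=0.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exact}, it suffices to show that $\bH$ has rank two. In the first case, this is Proposition~\ref{prop:example}. In the second, Poitou--Tate duality identifies the dual fine Selmer group with a submodule of $H^2(G_\Sigma,T_\Lambda)$ whose quotient is finitely generated over $\ZZ_3$. Hence $H^2(G_\Sigma,V_\Omega)=H^2(G_\Sigma,T_\Lambda)/3$ is finite, and the Euler characteristic formula gives $\rank\bH=2$.
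\end{proof}

\begin{remark}
Since the signed Selmer groups are cotorsion, the results of Lei and Lim \cite{LL22} apply to these curves. The rank of $E(F_n)$ is bounded. If the $3$-primary part of the Tate--Shafarevich group of $E/F_n$ has finite order $3^{e_n}$ for all $n$, their growth formula reads
\[
e_n-e_{n-1}=\tfrac12\cdot3^n+\mu\,(3^n-3^{n-1})+O(1),
\]
where $\mu$ alternates between $\mu^{++}(E)$ and $\mu^{--}(E)$. For the curves of Theorem~\ref{thm:exact} this gives $e_n=\frac74\cdot3^n+O(n)$, whereas vanishing $\mu$-invariants would give $\frac34\cdot3^n+O(n)$.
\end{remark}

\end{document}
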